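\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fd}{\mathfrak{d}}

\title{A short proof of rank growth of elliptic curves in $S_d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemke Oliver and Thorne showed that an elliptic curve over $\Q$ gains rank, with either prescribed root number, over $\gg X^{c_d-\epsilon}$ degree $d$ $S_d$-fields of discriminant at most $X$, where $c_d\to 1/4$ as $d\to\infty$. We give a short proof of their theorem for every $d\geq 2$. It uses no sieve, no estimates for successive minima, and no upper bound on the number of number fields. It also gives the exponent $\frac12-\frac{3}{2d}$, which is larger than theirs for all $d\geq 6$.
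\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $E$ be an elliptic curve over $\Q$. Its rank grows in a quadratic field exactly when the corresponding quadratic twist has positive rank. Goldfeld's conjecture \cite{Goldfeld}, a proof of which has recently been announced \cite{OpenAI}, predicts that this happens for almost all twists with root number $-1$ and for almost none with root number $+1$. Even so, Gouv\^ea and Mazur \cite{GM} found $\gg X^{1/2-\epsilon}$ discriminants up to $X$ for which the twist has root number $+1$ and positive rank. Their method was developed further by Stewart and Top \cite{ST}.

Lemke Oliver and Thorne \cite{LOT} took up the same question in degree $d$. Write $\calF_d(X)$ for the set of isomorphism classes of degree $d$ fields $K$ with $|\Disc(K)|\leq X$ whose Galois closure has group $S_d$. The twist of $E$ by the standard representation $\rho_K$ of this group has root number $w(E,\rho_K)=w(E_K)/w(E)$. For $\varepsilon=\pm1$, put
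\[
N_{E,d}^{\varepsilon}(X):=\#\{K\in\calF_d(X): \rk E(K)>\rk E(\Q),\ w(E,\rho_K)=\varepsilon\}.
\]
Their main result \cite[Theorem 1.1]{LOT} states that $N_{E,d}^{\varepsilon}(X)\gg X^{c_d-\epsilon}$ for every $d\geq2$, where $c_d=1/d$ if $d\leq5$, where $c_6=1/5$ and $c_7=c_8=1/6$, and where otherwise
\[
c_d=\frac14-\frac{d^2+4d-2}{2d^2(d-1)}.
\]
(For $d\leq 8$ this formula gives less than the listed values.) We prove the following by a much shorter argument.

\begin{theorem}\label{thm:main}
For every elliptic curve $E/\Q$, every $d\geq2$, each $\varepsilon=\pm1$, and all sufficiently large $X$, we have
\[
N_{E,d}^{\varepsilon}(X)\gg \frac{X^{1/d}}{(\log X)^2}
\qquad\text{and}\qquad
N_{E,d}^{\varepsilon}(X)\gg X^{\frac12-\frac{3}{2d}}.
\]
\end{theorem}

Here and below, implied constants depend only on $E$ and $d$. Theorem \ref{thm:main} contains the whole of \cite[Theorem 1.1]{LOT}: the first bound covers $d\leq5$, and the second covers $d\geq6$, since then $\frac12-\frac3{2d}\geq\frac14>c_d$. As in \cite{LOT}, the case $\varepsilon=+1$ has the following consequence.

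\begin{corollary}
If the parity conjecture holds for $E$ over all number fields, then both lower bounds of Theorem \ref{thm:main} hold for the number of $K\in\calF_d(X)$ with $\rk E(K)\geq\rk E(\Q)+2$.
\end{corollary}

For $d\geq7$, our exponent also exceeds the value $\frac14+\frac1{2(d^2-d)}$ that is obtained in \cite[Theorem 1.5]{LOT} from conjectures on $L$-functions or on class groups. As $d\to\infty$ it tends to the exponent $1/2$ of Gouv\^ea and Mazur. This is the limit of our construction, which produces only $O(X^{1/2})$ points.

\begin{remark}
In Section 6 of the arXiv version of \cite{LOT}, the exponents for $d=6,7,8$ are obtained from parameters of size $X^{c_d/2}$, while $\Disc(K)$ is bounded by a form in these parameters of degree larger than $2/c_d$. We were unable to follow that step. Theorem \ref{thm:main} confirms the stated exponents independently.
\end{remark}

We close with some related work. Keyes \cite{Keyes} carried the method of \cite{LOT} over to hyperelliptic curves, again with exponents tending to $1/4$. Im and K\"onig \cite{IK} studied rank growth in extensions with other Galois groups, including $A_d$. In the opposite direction, Keliher \cite{Keliher} constructed $S_4$-quartic fields over which suitable curves do not gain rank. We know of no earlier proof of \cite[Theorem 1.1]{LOT} other than the original.

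\section{Organization of the paper and outline of the proof}

We keep two ideas from \cite{LOT}, although we assume none of its results. The fields are generated by zeros of functions on $E$ with a single pole of order $d$, and the root number is changed by changing the sign of the discriminant while the completions at the bad primes stay fixed. Sections \ref{sec:twist} and \ref{sec:background} collect the standard facts that this requires.

The main difference lies in the choice of functions. In large degree, \cite{LOT} follows Ellenberg and Venkatesh \cite{EV} and takes large integer coefficients. We take \emph{bounded rational coefficients with a prime denominator $q$}. In Section \ref{sec:family} we show that one congruence and one open condition over $\R$ determine the Galois group and the root number, and that the resulting fields have discriminant $O(q^{2d})$.

It remains to tell the fields apart, and the prime $q$ does this in two ways. In Section \ref{sec:small} we vary only the constant coefficient, so that $q$ ramifies, and we choose that coefficient to make a second prime $p$ ramify too. The field then nearly determines the pair $(p,q)$. Separating specializations by a large ramified prime is the method of Dvornicich and Zannier \cite{DZ} (see also \cite{Bilu}), and the count we obtain has the same form as that of Stewart and Top \cite{ST} for the values of a binary form modulo squares.

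In Section \ref{sec:large} we fix $q$ and vary all $d-1$ coefficients, which gives $\gg q^{d-1}$ points. Their $x$-coordinates are bounded and have denominators of norm at most $q^2$. Any one field, whatever its discriminant, contains only $O(q^2)$ of them.

\section{Root numbers and ranks of the twist}\label{sec:twist}

The root number $w(E_K)$ is the product of the local root numbers $w(E/K_v)$ over the places $v$ of $K$. Each factor depends only on $E$ and the local field $K_v$. It equals $+1$ if $E$ has good reduction at $v$, and $-1$ if $v$ is archimedean; see \cite{Rohrlich}. The next lemma is the principle that \cite{LOT} draws from the work of Dokchitser \cite{Dokchitser}.

\begin{lemma}\label{lem:root}
For $S_d$-fields $K$ of degree $d$, the product $w(E,\rho_K)\sgn\Disc(K)$ depends only on the algebras $K\otimes\Q_p$ at the primes $p$ of bad reduction for $E$.
\end{lemma}

\begin{proof}
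These algebras determine the contribution of the finite places to $w(E_K)$. If $K$ has $r_2$ complex places, then the infinite places contribute $(-1)^{d-r_2}=(-1)^d\sgn\Disc(K)$.
\end{proof}

Our points will have trace zero, which makes rank growth almost automatic. We write $0_E$ for the origin of $E$.

\begin{lemma}\label{lem:rank}
Let $P\in E(\overline{\Q})$ range over the points of degree $d$ whose conjugates sum to $0_E$. With finitely many exceptions, $\rk E(\Q(P))>\rk E(\Q)$.
\end{lemma}

\begin{proof}
If the ranks agree, then $nP\in E(\Q)$ for some $n\geq1$. Taking the trace gives $dnP=0_E$, so $P$ is torsion. Torsion points have bounded height, so by Northcott's theorem only finitely many have degree $d$.
\end{proof}

\section{Standard results from Galois theory}\label{sec:background}

We use Hilbert's irreducibility theorem once, to choose a single polynomial, and only in the following qualitative form. See \cite[Chapter 9]{Lang} or \cite[Chapter 3]{Serre}.

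\begin{theorem}[Hilbert]\label{thm:hilbert}
Let $H\in\Q[t_1,\dots,t_r][y]$ be monic of degree $d$ in $y$, with Galois group $S_d$ over $\Q(t_1,\dots,t_r)$. Then the points $\mathbf b\in\Q^r$ for which $H(\mathbf b,y)$ has Galois group $S_d$ over $\Q$ are dense in $\R^r$.
\end{theorem}

After that, the Galois group is held in place by the classical device of imposing congruences. For rational $a$ and $b$, we write $a\equiv b\pmod M$ if $a-b\in M\Z_p$ for every prime $p\mid M$. Congruences between polynomials are read coefficient by coefficient.

\begin{lemma}\label{lem:congruence}
Let $H_0\in\Z[y]$ be monic of degree $d$ with Galois group $S_d$, and let $S$ be a finite set of primes. There is an integer $M\geq1$ such that every monic $H\in\Q[y]$ of degree $d$ with $H\equiv H_0\pmod M$ has Galois group $S_d$ and satisfies $\Q_p[y]/(H)\simeq\Q_p[y]/(H_0)$ for all $p\in S$.
\end{lemma}

\begin{proof}
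By Krasner's lemma, the isomorphisms hold once $M$ is divisible by a large enough power of each $p\in S$. For each cycle type in $S_d$, Chebotarev's theorem gives a prime $\ell\nmid\Disc(H_0)$ modulo which $H_0$ factors with that type. Let $M$ be divisible by these primes as well. Then $H$ has the same factorizations, so its Galois group contains every cycle type. Having a $d$-cycle and a $(d-1)$-cycle, the group is doubly transitive. It contains one transposition, hence all of them.
\end{proof}

\section{Galois groups and discriminants in a family}\label{sec:family}

\subsection{The construction}
Take a model $y^2=x^3+Ax+B$ of $E$ with $A,B\in\Z$, and put $e_{2i}=x^i$ and $e_{2i+3}=x^iy$ for $i\geq0$. Thus $e_n$ is defined for $n=0,2,3,\dots$, and its polar divisor is $n(0_E)$. We call a function on $E$ \emph{monic} if it has the form
\[
\phi=e_d+\sum_{n<d}t_ne_n.
\]
There are $d-1$ coefficients $t_n$, since the index $1$ is omitted. By Riemann--Roch and Abel's theorem \cite[Corollary III.3.5]{Silverman}, passing to zeros gives a bijection between monic functions and unordered $d$-tuples of points $P_1,\dots,P_d\neq0_E$ with sum $0_E$. This bijection commutes with field automorphisms. Define
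\[
H_\phi(y):=\prod_{j=1}^d\bigl(y-y(P_j)\bigr).
\]

This polynomial is the norm of $\phi$ under the degree $3$ map $y\colon E\to\mathbb P^1$. Indeed, the norm has the same zeros. It is also monic, because $x$ and $y$ have norms $y^2-B$ and $y^3$, and $\phi/e_d$ takes the value $1$ at the only pole $0_E$ of $y$. Computing the norm as a determinant in the basis $1,x,x^2$, we see that
\begin{equation}\label{eq:cubic}
\text{the coefficients of $H_\phi$ are integer polynomials of degree at most $3$ in the $t_n$.}
\end{equation}

Suppose that the $t_n$ are rational and that $H_\phi$ is irreducible. Then the $P_j$ have distinct $y$-coordinates, so Galois permutes them exactly as it permutes the roots of $H_\phi$. They are therefore the conjugates of any one zero $P$, and
\[
\Q(P)=\Q(y(P))\simeq K_\phi:=\Q[y]/(H_\phi).
\]
Recall that $\Disc(H_\phi)/\Disc(K_\phi)$ is a nonzero rational square.

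\subsection{The Galois group and the root number}

\begin{lemma}\label{lem:base}
For a suitable integral model of $E$ as above, there is a monic function $\phi_0$ with integer coefficients such that $H_{\phi_0}$ has Galois group $S_d$ and the polynomial $h(t):=\Disc(H_{\phi_0+t})\in\Z[t]$ takes both signs on $\R$.
\end{lemma}

\begin{proof}
We first find the generic Galois group. The subvariety $P_1+\dots+P_d=0_E$ of $E^d$ is isomorphic to $E^{d-1}$, so it is irreducible, and $S_d$ acts on its function field $F$ by permuting the coordinates $P_j\in E(F)$. The elements $y(P_j)$ are distinct: if $d\geq3$, any two of the $P_j$ vary independently, and if $d=2$, then $y(P_2)=-y(P_1)\neq0$. Let $\phi$ be the monic function with zeros $P_j$. Its coefficients $\mathbf t=(t_n)$ lie in $F$ and are fixed by $S_d$. They are algebraically independent, because $F$ has transcendence degree $d-1$ and is algebraic over $\Q(\mathbf t)$. Every permutation of the roots of $H_\phi$ comes from an automorphism of $F/\Q(\mathbf t)$, so $H_\phi$ has Galois group $S_d$ over $\Q(\mathbf t)$.

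Next, choose distinct nonzero points $Q,R_3,\dots,R_d\in E(\R)$ with $2Q+R_3+\dots+R_d=0_E$. For $d=2$, take $Q$ of order two. For $d\geq3$, take $R_j=2jR$ and $Q=-(3+\dots+d)R$, where $R\in E(\R)$ has infinite order. Let $\psi$ be the real monic function with a double zero at $Q$ and simple zeros at the $R_j$. Near $Q$ we have $\psi=\pm z^2$ in a real local coordinate $z$. So for a small $\eta>0$, both $\psi+\eta$ and $\psi-\eta$ have $d$ simple zeros; for one of them all the zeros are real, and for the other exactly two are not. These properties persist under small real changes in the coefficients.

By Theorem \ref{thm:hilbert}, there is a rational monic $\phi_0$, as close to $\psi$ as we like, for which $H_{\phi_0}$ has Galois group $S_d$. Since $h(0)\neq0$, the polynomial $h$ has finitely many roots. At any other real $t$, the zeros of $\phi_0+t$ have distinct $y$-coordinates, so $\sgn h(t)=(-1)^s$, where $2s$ is the number of nonreal zeros. Hence $h$ takes opposite signs at suitable points near $\eta$ and $-\eta$.

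Finally, let $\lambda\geq1$ be a common denominator of the coefficients of $\phi_0$. The coordinates $(\lambda^2x,\lambda^3y)$ give another integral model, in which $\lambda^d\phi_0$ is monic with integer coefficients $\lambda^{d-n}t_n$. This rescaling preserves both properties.
\end{proof}

We fix this model, the function $\phi_0$, and the sign $\varepsilon$ for the rest of the paper. We identify real monic functions with their coefficient vectors in $\R^{d-1}$.

\begin{proposition}\label{prop:admissible}
There are an integer $M\geq1$ and a bounded open box $\Omega\subset\R^{d-1}$, meeting the line $\{\phi_0+t:t\in\R\}$, with the following property. If $\phi\in\Omega$ has rational coefficients and $\phi\equiv\phi_0\pmod M$, then $K_\phi$ is an $S_d$-field of degree $d$ and $w(E,\rho_{K_\phi})=\varepsilon$.
\end{proposition}

\begin{proof}
Take $M$ from Lemma \ref{lem:congruence}, applied to $H_{\phi_0}$ and the primes of bad reduction. If $\phi\equiv\phi_0\pmod M$, then $H_\phi\equiv H_{\phi_0}\pmod M$ by \eqref{eq:cubic}. So $K_\phi$ is an $S_d$-field, and Lemma \ref{lem:root} gives $w(E,\rho_{K_\phi})=\delta\sgn\Disc(H_\phi)$ for a sign $\delta$ independent of $\phi$. By Lemma \ref{lem:base}, there is a real $\tau$ with $\delta\sgn h(\tau)=\varepsilon$. Let $\Omega$ be a box about $\phi_0+\tau$ on which $\Disc(H_\phi)$ does not vanish.
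\end{proof}

We call the functions $\phi$ in Proposition \ref{prop:admissible} \emph{admissible}. The \emph{denominator} of $\phi$ is the least common denominator of its coefficients.

\subsection{The discriminant}

\begin{lemma}\label{lem:size}
Let $\phi$ be admissible with denominator $q$, let $P$ be a zero of $\phi$, and let $K=\Q(P)$.
\begin{enumerate}[(i)]
\item All conjugates of $x(P)$ and $y(P)$ are $O(1)$.
\item The denominator ideals of $x(P)$ and $y(P)$ are $\fd^2$ and $\fd^3$, for an ideal $\fd\subseteq\calO_K$ whose norm divides $q$.
\item We have $|\Disc(K)|\leq Cq^{2d}$, for a constant $C$ independent of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Omega$ is bounded, so are the coefficients of the monic polynomial $H_\phi$, and hence its roots. The equation of $E$ then bounds the conjugates of $x(P)$.

(ii) At a prime of $K$ where $x(P)$ or $y(P)$ is not integral, the equation of $E$ forces their valuations to be $-2k$ and $-3k$ for some integer $k\geq1$. This defines $\fd$. By Gauss's lemma, the norm of the denominator ideal of $y(P)$ is the least common denominator of the coefficients of its minimal polynomial $H_\phi$. Thus $\Nm(\fd)^3\mid q^3$ by \eqref{eq:cubic}.

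(iii) The $d$ numbers $e_n(P)$ with $n\leq d+1$ and $n\neq d$ are linearly independent over $\Q$. Indeed, if a rational combination $\chi$ of these $e_n$ vanishes at $P$, then it vanishes at all $d$ zeros of $\phi$. The quotient $\chi/\phi$ then has at most one pole, counted with multiplicity, so it is constant. Comparing coefficients of $e_d$ shows that $\chi=0$.

These numbers therefore span a lattice $\Lambda_0\subset K$, and $\Disc(\Lambda_0)=O(1)$ by (i). As $e_d(P)=-\sum_{n<d}t_ne_n(P)$, the lattice $\Lambda=\Lambda_0+\Z e_d(P)$ contains $\Lambda_0$ with index $q$. By (ii) we have $\Lambda\subseteq\fd^{-(d+1)}$, and so
\[
\frac{|\Disc(K)|}{q^{2d+2}}\leq\frac{|\Disc(K)|}{\Nm(\fd)^{2d+2}}\leq|\Disc(\Lambda)|=\frac{|\Disc(\Lambda_0)|}{q^2}\ll\frac1{q^2}.\qedhere
\]
\end{proof}

Let $\mathcal K(T)$ be the set of isomorphism classes of the fields $K_\phi$, as $\phi$ runs over the admissible functions with denominator at most $T$. Proposition \ref{prop:admissible} and Lemmas \ref{lem:rank} and \ref{lem:size}(iii) show that
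\begin{equation}\label{eq:reduction}
N_{E,d}^{\varepsilon}(X)\geq\#\mathcal K(T)-O(1),\qquad\text{where } T=(X/C)^{1/(2d)}.
\end{equation}
In the last two sections we bound $\#\mathcal K(T)$ from below. We take $T$ large, and in particular $T>2M$.

\section{Ramified primes and small degree fields}\label{sec:small}

By \eqref{eq:reduction}, the following result gives the first bound of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:small}
For every $d\geq2$, we have $\#\mathcal K(T)\gg T^2/(\log T)^2$.
\end{theorem}

\begin{proof}
Choose a nonempty open interval $I$, containing no integer, such that $\phi_0+t\in\Omega$ for all $t\in I$. Since $h$ changes sign, it has a nonconstant irreducible factor $g$ of odd multiplicity $m$. Write $h=g^mh_1$ with $g,h_1\in\Z[t]$. Let $\mathcal P$ be the set of primes $p$ for which some integer $r$ satisfies
\[
p\mid g(r)\qquad\text{and}\qquad p\nmid Mg'(r)h_1(r).
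\]
As $g$ is coprime to $g'h_1$ in $\Q[t]$, this set contains all but finitely many of the primes modulo which $g$ has a root. It therefore has positive density, by Chebotarev's theorem. Hence there are $\gg T^2/(\log T)^2$ pairs of primes $(p,q)$ with
\[
p\in\mathcal P,\qquad \sqrt T<p\leq\frac{|I|}{4M}\,T,\qquad \frac T2<q\leq T.
\]
We claim that for each pair, some field in $\mathcal K(T)$ is ramified at both $p$ and $q$. This proves the theorem, because a discriminant of size at most $CT^{2d}$ has $O(1)$ prime factors exceeding $\sqrt T$, so that each field accounts for $O(1)$ pairs.

Fix a pair, and note that $p<q$ since $|I|\leq1$. The interval $(q/M)I$ is longer than $2p$, so it contains two integers $u$ and $u+p$ with $Mu/q\equiv r\pmod p$. The values of $g$ at $Mu/q$ and $M(u+p)/q$ are both divisible by $p$, and their difference is congruent to $pMg'(r)/q\not\equiv0\pmod{p^2}$. So one of these two points, which we call $t$, satisfies $v_p(g(t))=1$. The function $\phi=\phi_0+t$ is admissible, and its denominator is $q$ because $t\notin\Z$. Since $v_p(\Disc(H_\phi))=v_p(h(t))=m$ is odd, $p$ divides $\Disc(K_\phi)$.

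Now let $P$ be a zero of $\phi$, and let $v$ be the normalized valuation at a prime of $\Q(P)$ above $q$. From $\phi_0(P)=-t$ we get $v(\phi_0(P))=-v(q)<0$. As $\phi_0$ has integer coefficients, $P$ is not integral at $v$, and so $v(e_n(P))=-nk$ for all $n$, where $k=v(\fd)\geq1$. The term $e_d(P)$ then dominates $\phi_0(P)$, which gives $v(q)=dk>1$. Thus $q$ ramifies as well.
\end{proof}

\section{Denominators and large degree fields}\label{sec:large}

For $d\leq3$, the second bound of Theorem \ref{thm:main} is weaker than the first. For $d\geq4$, it follows from \eqref{eq:reduction} and the next result, which therefore completes the proof.

\begin{theorem}\label{thm:large}
For every $d\geq4$, we have $\#\mathcal K(T)\gg T^{d-3}$.
\end{theorem}

\begin{proof}
Fix a prime $q$ with $T/2<q\leq T$. The box $\Omega$ contains $\gg q^{d-1}$ functions of the form
\[
\phi=\phi_0+\frac Mq\sum_{n<d}a_ne_n,\qquad a_n\in\Z.
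\]
All of them are admissible, with denominator $1$ or $q$. It suffices to show that a given field $K$ is isomorphic to $K_\phi$ for only $O(q^2)$ of them, uniformly in $K$.

If $K_\phi\simeq K$, then $\phi$ has a zero $P\in E(K)$. The number $x(P)$ determines $P$ up to sign, and $P$ determines $\phi$, whose zeros are its conjugates. So we need only count the possible values of $x(P)$ in $K$.

By Lemma \ref{lem:size}(ii), $x(P)$ lies in $\fd^{-2}$, where $\fd$ is either $\calO_K$ or a prime of norm $q$. There are at most $d+1$ such ideals, and each $\fd^{-2}$ is a union of at most $q^2$ cosets of $\calO_K$. By Lemma \ref{lem:size}(i), two values of $x(P)$ in the same coset differ by an algebraic integer whose conjugates are all $O(1)$. Its minimal polynomial has degree at most $d$ and bounded integer coefficients, so there are $O(1)$ possible differences, independently of $K$. Each coset thus contains $O(1)$ values of $x(P)$, and there are $O(q^2)$ in all.
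\end{proof}

\end{document}
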